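\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator*{\opt}{opt}

\title{Discounted-sum pushdown games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the decidability of discounted-sum games played on the configuration graphs of pushdown systems, for every rational discount factor $\lambda\in(0,1)$. The problem is to compare the value of the game with a rational threshold. It is EXPTIME-complete when $1/\lambda$ is an integer, and undecidable for every other $\lambda$. Undecidability needs both two players and a stack that is more than a counter: for every $\lambda$, one-player pushdown games and two-player one-counter games have rational values that can be computed exactly. For one-counter games the threshold problem is PSPACE-complete, although the value may have exponentially many digits.
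\end{abstract}

\section{Introduction}

Games on graphs describe the interaction of a controller with its environment. When the controlled system is a recursive program, the graph is the infinite configuration graph of a pushdown system. For qualitative objectives these games are well understood: reachability and parity games are EXPTIME-complete on pushdown graphs~\cite{Wal01}, and PSPACE-complete when the stack is a single counter~\cite{JS07,Ser06}. Quantitative objectives also measure how well the controller performs.

The three classical quantitative objectives are \emph{mean-payoff}, \emph{energy} and \emph{discounted-sum}. The first two have been studied on pushdown graphs. Mean-payoff pushdown games are solvable in polynomial time with one player and are undecidable with two~\cite{CV17}. Energy games are undecidable on pushdown graphs, and decidable on one-counter graphs when there is a single resource~\cite{AAHMKT14}. In a discounted-sum game, the weight of the $i$-th move is multiplied by $\lambda^i$ for a discount factor $\lambda\in(0,1)$. One player maximizes the resulting sum and the other minimizes it. These games go back to Shapley~\cite{Sha53}. On finite graphs, both players have memoryless optimal strategies, so the value is rational and computable~\cite{ZP96}.

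To our knowledge, the decidability of \emph{discounted-sum pushdown games} has remained open, and we resolve it here. Their value is easy to approximate, by cutting plays after many moves. The difficulty is to recognize that the value is \emph{equal} to a given threshold, and two familiar methods fail at this task. First, summaries of procedure calls cannot be computed by inspecting longer and longer runs, because the payoffs of these runs may improve forever (Example~\ref{ex:one}). Second, when $1/\lambda$ is not an integer, the objective is in general not $\omega$-regular~\cite{BCV22}, so it cannot be encoded in the control states.

\paragraph{Main contributions.}
We first prove that \emph{one-player} pushdown games have rational and computable values, for all rational $\lambda$ (Theorem~\ref{thm:oneplayer}). The reason is that a procedure has only finitely many useful terminating runs, whatever the value of the continuation (Proposition~\ref{prop:pieces}). We then prove that \emph{two-player one-counter} games also have rational and computable values, and that their threshold problem is PSPACE-complete (Theorem~\ref{thm:counter}). At high counter values such a game becomes a reachability game with one deadline per target, and we show that exponential deadlines suffice (Proposition~\ref{prop:deadlines}). It follows that games on finite graphs that combine an energy constraint with a discounted-sum objective are decidable (Corollary~\ref{cor:energy}). Finally, \emph{general two-player} pushdown games are EXPTIME-complete if $1/\lambda$ is an integer and undecidable otherwise (Theorem~\ref{thm:general}).

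We leave two questions unanswered: the complexity of the one-player problem, and whether the value of a general two-player game is always rational when $1/\lambda$ is an integer.

\paragraph{Related work.}
The closest results concern the number of moves needed to win a reachability game. This is the special case of our problem in which a single positive reward is paid at the target. That number is computable in pushdown games~\cite{CH18}, and computable in polynomial space in one-counter games~\cite{NTZ20}. The counter values needed in such games are bounded in~\cite{BHMRZ17}. Discounting has been considered for probabilistic pushdown automata without players~\cite{BBHK08}, and for approximate learning in recursive Markov decision processes~\cite{HPSSTW22}. Energy objectives for more general storage mechanisms are treated in~\cite{SZ26}.

We now turn to \emph{discounted-sum automata}. When $1/\lambda$ is an integer, the amount that remains to be earned takes finitely many relevant values~\cite{BCV22,BH14}. Our EXPTIME bound uses this known fact. For other factors, the universality problem and the target discounted-sum problem~\cite{BHO15} are listed as open in~\cite{Bok26}, and our results do not depend on them. Boker and Hefetz~\cite{BH23} proved that comparing two automata with several discount factors is undecidable, by counting with the accumulated discount. Our reduction counts in the same way. It needs a further step, since we have a single factor and compare with a constant. The overall format, in which one player writes a word on the stack and the other runs a weighted automaton on it, is that of~\cite{CV17}. An algorithm in~\cite{BH23} also uses the fact that a small perturbation cannot compensate for a suboptimal transition, as does our Lemma~\ref{lem:tight}.

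\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} contains the definitions. Sections~\ref{sec:oneplayer}, \ref{sec:counter} and~\ref{sec:general} treat one-player games, one-counter games and general games, and can be read independently.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\lambda=b/a$ with coprime integers $a>b\geq 1$, and $\beta=1/\lambda$. We write $\den(t)$ for the denominator of a rational number $t$.

\paragraph{Game structures.}
A \emph{pushdown game structure} is a tuple $G=(Q,Q_1,Q_2,\Gamma,R)$. The finite set of states $Q$ is the disjoint union of the states $Q_1$ of player $\Pone$ and the states $Q_2$ of player $\Ptwo$. The finite stack alphabet $\Gamma$ contains a bottom symbol $\bot$. The finite set $R$ consists of \emph{rules} $(p,X)\xrightarrow{w}(q,\alpha)$, where $p,q\in Q$, $X\in\Gamma$, $w\in\Z$, and $\alpha\in\Gamma^*$ has length at most two. The symbol $\bot$ is never removed or added: if $X=\bot$ then $\bot$ occurs in $\alpha$ exactly once, as its last letter, and otherwise it does not occur. The pair $(p,X)$ is a \emph{head}, and every head has at least one rule.

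A \emph{configuration} is a pair in $Q\times\Gamma^*$, with the top of the stack on the left. The rule above gives a \emph{move} of weight $w$ from $(p,X\gamma)$ to $(q,\alpha\gamma)$. A \emph{run} is a finite or infinite sequence of consecutive moves, and a \emph{play} is a maximal run. Initial configurations have a stack in $(\Gamma\setminus\{\bot\})^*\bot$, so their plays are infinite.

The structure is \emph{one-player} if $Q_1$ or $Q_2$ is empty, and \emph{one-counter} if $|\Gamma\setminus\{\bot\}|=1$. Let $W\geq1$ bound the absolute values of the weights, and put
\[ M=\lceil W/(1-\lambda)\rceil,\qquad I=[-M,M]. \]
Then $w+\lambda z\in I$ for all weights $w$ and all $z\in I$.

\paragraph{Strategies and values.}
A \emph{strategy} of a player selects a move after each finite run that ends in a state of that player. The \emph{discounted sum} of a run $\pi$ with weights $w_0,w_1,\dots$ is $\DS(\pi)=\sum_i\lambda^iw_i$. It is the payoff of $\pi$ when $\pi$ is infinite. In auxiliary games, some configurations are \emph{terminal} and carry a value in $I$. A play $\pi$ that stops at a terminal value $z$ has payoff $\DS(\pi)+\lambda^{|\pi|}z$. Player $\Pone$ maximizes the payoff and $\Ptwo$ minimizes it. We write $\opt$ for $\max$ at states of $\Pone$ and for $\min$ at states of $\Ptwo$.

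The following facts hold on any finitely branching graph with weights bounded by $W$. They are the usual consequences of the right-hand side of~\eqref{eq:bellman} being a monotone $\lambda$-contraction on bounded functions.

\begin{lemma}[see~\cite{Sha53,ZP96}]\label{lem:shapley}
The game has a value $V(c)\in I$ at each configuration $c$.
\begin{enumerate}
\item $V$ is the only bounded function that takes the prescribed terminal values and satisfies, at all other configurations,
\begin{equation}\label{eq:bellman}
V(c)=\opt_{c\xrightarrow{w}c'}\bigl(w+\lambda V(c')\bigr).
\end{equation}
A move that attains this optimum is called \emph{optimal}. A strategy that plays only optimal moves guarantees the value.
\item If a bounded function takes the terminal values and satisfies~\eqref{eq:bellman} with $\leq$ in place of $=$, then it is at most $V$.
\item Changing the terminal values by at most $\delta$ changes $V$ by at most $\delta$. Cutting all plays after $n$ moves changes $V$ by at most $M\lambda^n$.
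\end{enumerate}
\end{lemma}

\paragraph{Summaries.}
For $x\in I^Q$, let $F_{p,\gamma}(x)$ be the value of $(p,\gamma)$ when each configuration $(q,\varepsilon)$ is terminal with value $x_q$. The functions $F_{p,X}$ with $X\in\Gamma$ are the \emph{summaries} of $G$. For an initial configuration $(p,\gamma)$, we have $V(p,\gamma)=F_{p,\gamma}(x)$ for every $x$.

We extend any family $Z=(Z_{p,X})$ of functions $I^Q\to I$ to words by
\begin{equation}\label{eq:extend}
Z_{p,\varepsilon}(x)=x_p,\qquad Z_{p,X\gamma}(x)=Z_{p,X}(Z_\gamma(x)),\qquad\text{where } Z_\gamma(x)=(Z_{q,\gamma}(x))_{q\in Q}.
\end{equation}

\begin{lemma}\label{lem:summary}
The functions $F_{p,\gamma}$ satisfy~\eqref{eq:extend}. The summaries are the only family of functions $I^Q\to I$ such that, for all heads $(p,X)$ and all $x\in I^Q$,
\begin{equation}\label{eq:summary}
Z_{p,X}(x)=\opt_{(p,X)\xrightarrow{w}(q,\alpha)}\bigl(w+\lambda Z_{q,\alpha}(x)\bigr).
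\end{equation}
\end{lemma}

\begin{proof}
For fixed $\gamma$ and $x$, the function $(p,\alpha)\mapsto F_{p,\alpha\gamma}(x)$ is a bounded solution of~\eqref{eq:bellman} with terminal values $F_\gamma(x)$. Hence $F_{p,\alpha\gamma}(x)=F_{p,\alpha}(F_\gamma(x))$, which gives~\eqref{eq:extend}. For $F$, equation~\eqref{eq:summary} is an instance of~\eqref{eq:bellman}.

Conversely, let $Z$ satisfy~\eqref{eq:summary}, and fix $x$. Applying~\eqref{eq:summary} at the points $Z_\gamma(x)$ shows that $(p,\gamma)\mapsto Z_{p,\gamma}(x)$ is a bounded solution of~\eqref{eq:bellman} with terminal values $x$. So $Z=F$.
\end{proof}

\paragraph{Decision problems.}
Fix $\lambda$ and ${\sim}\in\{>,\geq\}$. The \emph{threshold problem} $\DS_\lambda^{\sim}$ has as input a structure $G$, an initial configuration $c_0$ and a threshold $t\in\Q$. It asks whether $V(c_0)\sim t$. Equivalently, it asks whether $\Pone$ can ensure $\DS(\pi)\sim t$. Weights and thresholds are written in binary, and the stack of $c_0$ is written out.

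\begin{remark}\label{rem:dual}
Exchanging the players and negating the weights negates the value. So each of $\DS_\lambda^{>}$ and $\DS_\lambda^{\geq}$ reduces to the complement of the other. By Lemma~\ref{lem:shapley}(3), $\DS_\lambda^{>}$ is recursively enumerable.
\end{remark}

\paragraph{Introductory examples.}
The first example concerns summaries and the second the size of values.

\begin{example}\label{ex:one}
Let $\Pone$ own both states of the rules
\[ (p,X)\xrightarrow{0}(p,XX),\qquad (p,X)\xrightarrow{-1}(q,\varepsilon),\qquad (q,X)\xrightarrow{-1}(q,\varepsilon). \]
From $(p,X)$, the run that pushes $n$ times and then empties the stack has discounted sum $-\lambda^n(1+\dots+\lambda^n)$. These numbers are negative and tend to $0$, so there is no best terminating run. Once the run that pushes forever is taken into account, the summary is simply $F_{p,X}(x)=\max(0,-1+\lambda x_q)$.
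\end{example}

\begin{example}\label{ex:primes}
Let $P$ be the product of the first $k$ primes. Player $\Pone$ raises a counter from $0$ to a value $n\geq1$ and then passes the turn. Player $\Ptwo$ chooses one of the $k$ primes. The counter is then emptied, while the state counts modulo this prime. A last move, to a sink, has weight $1$ if the prime divides $n$. All other weights are $0$. The best choice is $n=P$, and the value is $\lambda^{2P+2}$. The structure has size polynomial in $k$, whereas the denominator of the value has more than $2^k$ bits.
\end{example}

\section{One-player setting}\label{sec:oneplayer}

This section establishes the following result.

\begin{theorem}\label{thm:oneplayer}
In a one-player pushdown game structure, the value of every initial configuration is rational, and it can be computed from the structure, the configuration and $\lambda$. In particular, $\DS_\lambda^{>}$ and $\DS_\lambda^{\geq}$ are decidable for these structures.
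\end{theorem}

By Remark~\ref{rem:dual} we may assume that $Q=Q_1$. We show that every summary is a maximum of finitely many affine functions, as in Example~\ref{ex:one}.

\subsection{Returning and non-returning runs}

Consider the plays from a head $h=(p,X)$, seen as a configuration. A play is \emph{returning to $q$} if it stops in $(q,\varepsilon)$, and \emph{non-returning} if it is infinite. Let $N(h)$ be the largest discounted sum of a non-returning run from $h$, with $N(h)=-\infty$ if there is no such run. The maximum exists because the infinite runs form a compact set on which $\DS$ is continuous.

For a finite run $\pi$, let
\[ f_\pi(z)=\DS(\pi)+\lambda^{|\pi|}z,\qquad g_\pi(r)=\beta^{|\pi|}\bigl(r-\DS(\pi)\bigr). \]
These increasing maps are inverse to each other, and $g_{\pi\sigma}=g_\sigma\circ g_\pi$. The number $g_\pi(r)$ is what remains to be earned after $\pi$ in order to obtain $r$. With this notation,
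\begin{equation}\label{eq:F}
F_h(x)=\max\Bigl(N(h),\ \sup\{f_\pi(x_q)\mid q\in Q,\ \pi\text{ returns from $h$ to $q$}\}\Bigr).
\end{equation}
Suppose that $N(h)$ is finite and that $\pi$ leads from $h$ to a configuration with head $h'$. Appending to $\pi$ a non-returning run from $h'$ gives a non-returning run from $h$. Therefore
\begin{equation}\label{eq:potential}
g_\pi(N(h))\geq N(h').
\end{equation}

\begin{lemma}\label{lem:Nrational}
If $N(h)$ is finite, then it is rational.
\end{lemma}

\begin{proof}
Let $\rho$ be a non-returning run with $\DS(\rho)=N(h)$. At infinitely many positions of $\rho$, the stack height is at most every later height. Choose two such positions $i<j$ with the same head $h'$. The suffixes of $\rho$ at $i$ and $j$ are non-returning runs from $h'$. Both have discounted sum $N(h')$, since otherwise $\rho$ could be improved. Write $\rho=\pi\sigma\rho'$ with $|\pi|=i$ and $|\sigma|=j-i$. Then $N(h')=f_\sigma(N(h'))$, so $N(h')$ is rational, and so is $N(h)=f_\pi(N(h'))$.
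\end{proof}

\begin{lemma}\label{lem:finite}
Let $r,B$ be real numbers with $r>N(h)$. Only finitely many returning runs $\pi$ from $h$ satisfy $g_\pi(r)\leq B$.
\end{lemma}

\begin{proof}
Otherwise K\"onig's lemma gives a non-returning run $\rho$ such that, for each $n$, the prefix of length $n$ of $\rho$ extends to one of these runs $\pi_n$. Then $\DS(\pi_n)$ tends to $\DS(\rho)$, and $\DS(\pi_n)\geq r-\lambda^{|\pi_n|}B$. Hence $\DS(\rho)\geq r>N(h)$, a contradiction.
\end{proof}

\subsection{Finite description of the summaries}

Define
\[ \theta_{h,q}(r)=\inf\{g_\pi(r)\mid \pi\text{ returns from $h$ to $q$}\}\in[-\infty,+\infty]. \]
If $r>N(h)$ and this infimum is finite, it is attained by Lemma~\ref{lem:finite}. The main point is that the same holds in the borderline case $r=N(h)$.

\begin{lemma}\label{lem:attained}
If $N(h)$ and $\theta_{h,q}(N(h))$ are finite, then the infimum $\theta_{h,q}(N(h))$ is attained.
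\end{lemma}

\begin{proof}
Call $(h,q)$ \emph{defective} if it is a counterexample, and suppose that defective pairs exist. By Lemma~\ref{lem:finite},
\begin{itemize}
\item[$(*)$] if $r\geq N(h)$ and $\theta_{h,q}(r)$ is finite but not attained, then $r=N(h)$ and $(h,q)$ is defective.
\end{itemize}
For a defective pair $(h,q)$, the \emph{excess} of a run $\pi$ returning from $h$ to $q$ is $g_\pi(N(h))-\theta_{h,q}(N(h))$. It is positive, and it can be arbitrarily small. The \emph{type} of $\pi$ consists of $q$, the first rule of $\pi$ and, if this rule writes two symbols, the state in which the stack height first comes back to one. A type is \emph{critical} if it has runs of arbitrarily small excess.

There are finitely many types. Hence there is $\delta>0$ such that every run of excess less than $\delta$ has a critical type. Among the runs of excess less than $\delta$, over all defective pairs, choose a shortest one, $\pi$. Let $(h,q)$ be its pair, let $e$ be its first rule, and let $(p',\alpha)$ be the right-hand side of $e$. We have $\alpha\neq\varepsilon$, since otherwise the type would have a single run and would not be critical.

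Suppose that $\alpha=YY'$. Then $\pi=e\sigma\tau$, where $\sigma$ returns from $h_1=(p',Y)$ to some state $q'$, and $\tau$ returns from $h_2=(q',Y')$ to $q$. The runs of this type are obtained by replacing $\sigma$ and $\tau$ independently by runs $\sigma'$ and $\tau'$ with the same endpoints. Put
\[ r=g_e(N(h)),\qquad s=\theta_{h_1,q'}(r). \]
The number $s$ is finite, because $s=-\infty$ would give $\theta_{h,q}(N(h))=-\infty$. Applying~\eqref{eq:potential} to $e$ and to all runs $e\sigma'$ gives $r\geq N(h_1)$ and $s\geq N(h_2)$. The type is critical and each $g_{\tau'}$ is continuous and increasing, so
\begin{equation}\label{eq:twoinf}
\theta_{h,q}(N(h))=\inf_{\tau'}\inf_{\sigma'}g_{\tau'}(g_{\sigma'}(r))=\theta_{h_2,q}(s).
\end{equation}
The excess of $\pi$ is therefore
\[ \beta^{|\tau|}\bigl(g_\sigma(r)-\theta_{h_1,q'}(r)\bigr)+\bigl(g_\tau(s)-\theta_{h_2,q}(s)\bigr). \]
Both differences are nonnegative, so both are less than $\delta$. By~\eqref{eq:twoinf}, the infima $\theta_{h_1,q'}(r)$ and $\theta_{h_2,q}(s)$ are not both attained. If the first is not attained, then $(*)$ shows that $(h_1,q')$ is defective and that $\sigma$ has excess less than $\delta$. If the second is not attained, the same holds for $(h_2,q)$ and $\tau$. Either conclusion contradicts the minimality of $|\pi|$.

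If $\alpha=Y$, then $\pi=e\sigma$ and $\theta_{h,q}(N(h))=\theta_{h_1,q}(r)$, with $h_1$ and $r$ as above. This infimum is not attained, and $\sigma$ gives the same contradiction.
\end{proof}

\begin{proposition}\label{prop:pieces}
On $I^Q$, each summary $F_h$ is the maximum of finitely many affine functions with rational coefficients.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Nrational}, it suffices to show that finitely many returning runs are enough in~\eqref{eq:F}. If $N(h)=-\infty$, there are only finitely many runs from $h$, by K\"onig's lemma. Otherwise fix a state $q$ to which some run returns, and let $\theta=\theta_{h,q}(N(h))$.

If $\theta$ is finite, Lemma~\ref{lem:attained} gives a run $\pi_0$ that attains it. Let $\pi$ return to $q$, with $|\pi|\geq|\pi_0|$. For every $z$,
\[ f_\pi(z)=N(h)+\lambda^{|\pi|}\bigl(z-g_\pi(N(h))\bigr)\leq N(h)+\lambda^{|\pi|}(z-\theta)\leq\max\bigl(N(h),f_{\pi_0}(z)\bigr). \]
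So the runs of length at most $|\pi_0|$ are enough.

If $\theta=-\infty$, choose $\pi_0$ with $g_{\pi_0}(N(h))<-M$. Then $r=f_{\pi_0}(-M)$ is larger than $N(h)$. If $f_\pi(z)\geq f_{\pi_0}(z)$ for some $z\in I$, then $f_\pi(M)\geq r$, that is, $g_\pi(r)\leq M$. By Lemma~\ref{lem:finite}, only finitely many runs have this property.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oneplayer}}

\begin{proof}
Enumerate the families $Z$ in which each $Z_h$ is a maximum of finitely many rational affine functions. The statement that $Z$ maps $I^Q$ into $I$ and satisfies~\eqref{eq:summary} on $I^Q$ is a sentence of linear real arithmetic, so it can be decided. By Proposition~\ref{prop:pieces}, some family passes the test. By Lemma~\ref{lem:summary}, any family that passes it equals $F$ on $I^Q$. The value $V(p,\gamma)=F_{p,\gamma}(0)$ is then obtained from~\eqref{eq:extend}, and it is rational.
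\end{proof}

\section{One-counter setting}\label{sec:counter}

We now allow both players, and restrict the stack to a counter.

\begin{theorem}\label{thm:counter}
In a one-counter game structure, the value of every initial configuration is rational. Moreover,
\begin{itemize}
\item the value can be computed in exponential time, even if $\lambda$ is given in binary as part of the input;
\item for each fixed $\lambda$, the problems $\DS_\lambda^{>}$ and $\DS_\lambda^{\geq}$ are PSPACE-complete for these structures.
\end{itemize}
\end{theorem}

By Example~\ref{ex:primes}, polynomial space is not enough to write the value as a fraction. The decision procedure will work with arithmetic circuits instead.

Let $m=|Q|$. We write $(q,n)$ for $(q,X^n\bot)$, and we let $c_0=(q_0,n_0)$. The rules with top symbol $X$ are called \emph{positive}. Each of them has an \emph{effect} $-1$, $0$ or $1$ on the counter.

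\subsection{Tight rules}

We begin with an elementary bound on denominators.

\begin{lemma}\label{lem:lasso}
Suppose that $y_i=z_i+\lambda^{\ell_i}y_{i+1}$ for $0\leq i<j$, with integers $\ell_i\geq1$, and that $y_j=y_k$ for some $k<j$. Let $\Delta$ be a positive integer with $\Delta a^{\ell_i}z_i\in\Z$ for all $i$. Then $y_0$ is rational and $\den(y_0)\leq\Delta a^{\ell_0+\dots+\ell_{j-1}}$.
\end{lemma}

\begin{proof}
Let $s=\sum_{i<k}\ell_i$ and $s'=\sum_{k\leq i<j}\ell_i$. Substitution gives $y_0=A+\lambda^sB/(1-\lambda^{s'})$, where $\Delta a^sA$ and $\Delta a^{s'}B$ are integers. So $\Delta a^s(a^{s'}-b^{s'})y_0$ is an integer.
\end{proof}

Let $U(q)$ be the value of the finite game on $Q$ that uses the positive rules and ignores the counter. By following optimal moves and applying Lemma~\ref{lem:lasso}, we get $\den(U(q))\leq a^m$. The \emph{slack} of a positive rule from $p$ to $q$ with weight $w$ is $w+\lambda U(q)-U(p)$. The rule is \emph{tight} if its slack is $0$. Every state has a tight rule, and a nonzero slack has absolute value at least $a^{-2m-1}$. Put
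\[ L=n_0+a\lceil\log_2(4Ma^{2m+1})\rceil . \]
Since $\lambda^a\leq(1-1/a)^a<1/2$, we have $4M\lambda^L<a^{-2m-1}$.

We treat the game together with its truncations. For an integer $H>L$, let $V_H$ be the value of the finite game in which each $(q,H)$ is terminal with value $U(q)$. Let $V_\infty=V$. For finite or infinite $H$, define the \emph{deviation}
\[ d_H(q,n)=V_H(q,n)-U(q). \]

\begin{lemma}\label{lem:tight}
Let $L<H\leq\infty$.
\begin{enumerate}
\item We have $|d_H(q,n)|\leq2M\lambda^n$. If $H$ is finite, then $|V(c_0)-V_H(c_0)|\leq2M\lambda^H$.
\item If $L\leq n<H$, then every optimal move at $(p,n)$ uses a tight rule, and
\begin{equation}\label{eq:deviation}
d_H(p,n)=\opt\{\lambda\, d_H(q,n')\mid (p,n)\to(q,n')\text{ by a tight rule}\}.
\end{equation}
The moves that attain this optimum are the optimal moves.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mu_n$ be the supremum of $|d_H|$ over the configurations with counter at least $n$. Then $\mu_0\leq2M$. For $0<n<H$, the numbers $V_H(p,n)$ and $U(p)$ satisfy~\eqref{eq:bellman} with the same rules, and $d_H$ vanishes at level $H$. Hence $\mu_n\leq\lambda\mu_{n-1}$, which proves the first bound. Up to a finite level $H$, the function $V$ is the value of the truncated game with terminal values $V(q,H)$. These are within $2M\lambda^H$ of $U(q)$, so Lemma~\ref{lem:shapley}(3) gives the second bound.

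(2) For a move from $(p,n)$ to $(q,n')$ with weight $w$ and slack $s$,
\[ w+\lambda V_H(q,n')-V_H(p,n)=s+\lambda d_H(q,n')-d_H(p,n). \]
If the move is optimal, the left-hand side is $0$. Then $|s|\leq4M\lambda^n<a^{-2m-1}$ by~(1), so $s=0$. We may thus restrict~\eqref{eq:bellman} to tight rules, which gives~\eqref{eq:deviation}.
\end{proof}

\subsection{Reachability with deadlines}

Equation~\eqref{eq:deviation} contains no weights. It describes a game whose outcome depends only on the time and the state in which the counter first falls below $L$. We study such games after shifting level $L-1$ to level $0$.

In this subsection, only tight rules are used and a play stops when the counter is $0$. We fix one of the two players. This player \emph{can reach} a set $S\subseteq Q$ if one of their strategies makes every play stop in $S\times\{0\}$. Put $\eta=m2^m$. The next lemma is a variant of a bound in~\cite{BHMRZ17}. We need a bound that is linear in $n$.

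\begin{lemma}\label{lem:height}
If the player can reach $S$ from $(q,n)$, then the player can do so within $m(n+\eta)$ moves.
\end{lemma}

\begin{proof}
Let $\Phi_k(S)$ be the set of states $q$ such that the player can reach $S$ from $(q,1)$ while the counter stays at most $k$. Thus $\Phi_0(S)=\emptyset$. Given $Y\subseteq Q$, call a rule with target state $q'$ \emph{good} if
\begin{itemize}
\item its effect is $-1$ and $q'\in S$, or
\item its effect is $0$ and $q'\in Y$, or
\item its effect is $1$ and $q'\in\Phi_k(Y)$.
\end{itemize}
Then $\Phi_{k+1}(S)$ is the least set $Y$ that contains each state of the player with a good rule, and each state of the opponent with only good rules. Indeed, $\Phi_{k+1}(S)$ has this closure property, by concatenation of strategies. It is contained in every such $Y$, by induction on the number of moves needed to win. In the induction step, after an increment the strategy forces a return to level $1$ at a state from which it wins in fewer moves.

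So $\Phi_{k+1}$ is determined by $\Phi_k$. The sets $\{(S,q)\mid q\in\Phi_k(S)\}$ increase with $k$ and have at most $\eta$ elements. Hence $\Phi_k=\Phi_\eta$ for all $k\geq\eta$. Write $\Phi=\Phi_\eta$.

By K\"onig's lemma, a strategy that makes all plays stop keeps the counter bounded. Cutting plays at their first visit to each lower level shows, by induction on $n$, that $q\in\Phi^n(S)$. The player can therefore descend one level at a time, and reach $S$ with the counter below $n+\eta$. This is a reachability game with at most $m(n+\eta)$ configurations, and an attractor strategy wins it within that many moves.
\end{proof}

Given \emph{deadlines} $(k_p)_{p\in Q}$ in $\N$, we say that the player \emph{meets} them if every play stops, and a play that stops in state $p$ has at most $k_p$ moves. Define
\[ K_0=0,\qquad K_{i+1}=K_i+m(K_i+1+\eta),\qquad K=K_{m+1}. \]
Then $K=((m+1)^{m+1}-1)(\eta+1)$. The following argument resembles Rackoff's separation of small and large coordinates~\cite{Rac78}.

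\begin{proposition}\label{prop:deadlines}
If the player can meet the deadlines $(k_p)_p$ from $(q,1)$, then the player can meet the deadlines $(\min(k_p,K))_p$ from $(q,1)$.
\end{proposition}

\begin{proof}
There are $m$ deadlines, so one of the intervals $(K_i,K_{i+1}]$ with $0\leq i\leq m$ contains none of them. Let $S=\{p\mid k_p>K_i\}$. Then $k_p>K_{i+1}$ for all $p\in S$.

The player follows the given strategy for $K_i$ moves. A play that stops during this time respects the new deadlines. Otherwise the counter is now at most $K_i+1$, and the given strategy would go on to reach $S$. By Lemma~\ref{lem:height}, the player can reach $S$ within $m(K_i+1+\eta)$ further moves. The play then stops in some $p\in S$ after at most $K_{i+1}\leq\min(k_p,K)$ moves.
\end{proof}

\subsection{Shape of the values}

We return to the original counter levels.

\begin{lemma}\label{lem:excursion}
Suppose that $d_H(q,n)\neq0$, and that either $H$ is finite and $L\leq n\leq H$, or $H=\infty$ and $n=L$. Then
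\[ d_H(q,n)=\lambda^\ell d_H(p,L-1) \]
for some state $p$ and some $\ell\geq1$, with $\ell\leq mH$ in the first case and $\ell\leq K$ in the second.
\end{lemma}

\begin{proof}
Let $H$ be finite, and follow optimal moves from $(q,n)$. By~\eqref{eq:deviation}, each move multiplies the deviation by $\beta$ until level $L-1$ is reached. The run thus repeats no configuration, and it avoids level $H$, where the deviation is $0$. So it reaches level $L-1$ within $mH$ moves.

Let $H=\infty$, and write $d=d_\infty$ and $\delta=d(q,L)$. By Remark~\ref{rem:dual} we may assume $\delta>0$. Consider the runs from $(q,L)$ that use tight rules and stop at level $L-1$. If such a run is at configuration $c$ after $j$ moves, call $\lambda^jd(c)$ its current \emph{score}. By~\eqref{eq:deviation}, an optimal move preserves the score, no tight move of $\Pone$ increases it, and no tight move of $\Ptwo$ decreases it.

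For each state $p$, let $k_p$ be the largest $k\geq1$ with $\lambda^kd(p,L-1)\geq\delta$, and let $k_p=0$ if there is none. When $\Pone$ plays optimal moves, the score stays at least $\delta$. As $d$ is bounded, the run must then stop, and it meets the deadlines $(k_p)_p$. By Proposition~\ref{prop:deadlines}, $\Pone$ has a strategy, using only tight rules, that meets the deadlines $(\min(k_p,K))_p$.

Play this strategy against optimal moves of $\Ptwo$. The run stops at some $(p,L-1)$ after $\ell$ moves, with $1\leq\ell\leq\min(k_p,K)$. Its final score $\lambda^\ell d(p,L-1)$ is at least $\delta$ because $1\leq\ell\leq k_p$. It is at most $\delta$ because the score never increased.
\end{proof}

By a \emph{circuit} we mean a straight-line program that starts from the constant $1$ and uses $+,-,\times,\div$. Put $D=a^{m^2+m(L+1)K}$.

\begin{proposition}\label{prop:shape}
The value $V(c_0)$ is rational, and $\den(V(c_0))\leq D$. For finite $H$, each $V_H(q,n)$ is computed by a circuit whose size is polynomial in $L$, $\log H$ and the size of the input.
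\end{proposition}

\begin{proof}
Let $C=Q\times\{0,\dots,L\}$, a set that contains $c_0$. Each $c=(q,n)\in C$ satisfies an equation
\[ V_H(c)=z+\lambda^\ell V_H(c')\qquad\text{with } c'\in C. \]
If $n<L$, an optimal move gives such an equation, with $\ell=1$ and $z$ a weight. If $n=L$ and $d_H(c)\neq0$, Lemma~\ref{lem:excursion} gives one with $c'=(p,L-1)$ and $z=U(q)-\lambda^\ell U(p)$. If $n=L$ and $d_H(c)=0$, take $c'=c$, $\ell=1$ and $z=U(q)-\lambda U(q)$. The map $c\mapsto c'$ repeats a configuration within $m(L+1)$ steps.

For $H=\infty$, all exponents $\ell$ are at most $K$. Lemma~\ref{lem:lasso}, applied with $\Delta=\prod_q\den(U(q))\leq a^{m^2}$, gives the first claim.

For finite $H$, all exponents are at most $mH$, and each $\lambda^\ell$ has a small circuit by repeated squaring. Solving the equations along the path and its cycle takes $O(mL)$ further operations. This proves the second claim on $C$. For $n>L$, Lemma~\ref{lem:excursion} shows that $V_H(q,n)$ equals $U(q)$ or $U(q)+\lambda^\ell(V_H(p,L-1)-U(p))$ with $\ell\leq mH$.
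\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

We use two known results.

\begin{theorem}[\cite{ABKM09,JS07}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item The sign of the integer computed by a division-free circuit can be determined in polynomial space.
\item Nonemptiness of alternating finite automata over a one-letter alphabet is PSPACE-hard.
\end{enumerate}
\end{theorem}

The first statement extends to circuits with division, by keeping numerators and denominators separate. This also detects divisions by zero.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Rationality is part of Proposition~\ref{prop:shape}. To compute the value, choose $n$ with $M\lambda^n<1/(2D^2)$. The numbers $a$, $L$ and $K$ are at most exponential in the input size, so $n$ can be taken exponential. Backward induction solves the game cut after $n$ moves in exponential time. By Lemma~\ref{lem:shapley}(3), $V(c_0)$ is the unique rational with denominator at most $D$ whose distance to the result is less than $1/(2D^2)$. It is recovered by continued fractions.

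Now fix $\lambda$, so that $L$ is polynomial. By Remark~\ref{rem:dual}, it suffices to show that $\DS_\lambda^{\geq}$ is in PSPACE and that $\DS_\lambda^{>}$ is PSPACE-hard.

Let $\delta=1/(D\cdot\den(t))$. Either $V(c_0)\geq t$ or $V(c_0)\leq t-\delta$. Choose $H>L$, with polynomially many bits, such that $4M\lambda^H<\delta$. By Lemma~\ref{lem:tight}(1),
\begin{equation}\label{eq:test}
V(c_0)\geq t\iff V_H(c_0)\geq t-\delta/2 .
\end{equation}
The number $\delta$ has a circuit of polynomial size.

A nondeterministic machine first guesses the rationals $U(q)$ and checks their equations. For $n=0,1,\dots,H$ in turn, it then guesses one circuit for each configuration $(q,n)$, within the size bound of Proposition~\ref{prop:shape}. It stores only three consecutive levels. Using Theorem~\ref{thm:known}(1), it checks equation~\eqref{eq:bellman} at all levels below $H$, the terminal values at level $H$, and the inequality on the right of~\eqref{eq:test}. Correct guesses exist by Proposition~\ref{prop:shape}. Guesses that satisfy all the equations describe $V_H$, by Lemma~\ref{lem:shapley}(1). The machine uses polynomial space, and Savitch's theorem gives the upper bound.

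For the lower bound, take an alternating automaton over one letter. Player $\Pone$ raises the counter to any value $n$. The players then play the acceptance game of the automaton on the word of length $n$, with one decrement per letter. Acceptance is rewarded by one move of weight $1$, and all other weights are $0$. The value is positive exactly when the automaton accepts some word.
\end{proof}

We end with an application to finite graphs. In an \emph{energy discounted-sum game}, each edge of a finite two-player graph carries an energy update and a weight, both in binary. Given an initial vertex, an initial credit and a threshold $t$, player $\Pone$ must keep the energy level nonnegative and ensure $\DS(\pi)\sim t$.

\begin{corollary}\label{cor:energy}
For each fixed $\lambda$, energy discounted-sum games are decidable in exponential space.
\end{corollary}

\begin{proof}
Let the graph have $k$ vertices, and let $E\geq1$ bound the absolute updates. Let $\kappa(v)$ be the least credit with which $\Pone$ wins the energy objective alone from $v$. It is infinite or at most $kE$, and it is computable in exponential time~\cite{BCDGR11}. A strategy satisfies the energy objective exactly when it keeps the pair $(v,n)$ of the vertex and the energy level in the region $n\geq\kappa(v)$. Player $\Ptwo$ cannot leave this region, and $\Pone$ can always stay in it. If the initial pair lies outside the region, the answer is negative. Otherwise we must solve the discounted-sum game restricted to the region.

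Write $n=(k+1)E\cdot n'+r$ with $0\leq r<(k+1)E$. Keep $(v,r)$ in the state and $n'$ in the counter. A move changes $n'$ by at most one. If $n'\geq1$, every move to a vertex with finite $\kappa$ stays in the region. So the allowed moves depend only on the state and on whether $n'=0$. After giving arbitrary rules to unreachable heads, we obtain a one-counter instance of exponential size, and Theorem~\ref{thm:counter} applies.
\end{proof}

\section{General two-player setting}\label{sec:general}

With two players and an arbitrary stack, decidability depends on the discount factor.

\begin{theorem}\label{thm:general}
Let $\lambda\in(0,1)$ be rational.
\begin{itemize}
\item If $1/\lambda$ is an integer, then $\DS_\lambda^{>}$ and $\DS_\lambda^{\geq}$ are EXPTIME-complete.
\item Otherwise both are undecidable: $\DS_\lambda^{>}$ is $\Sigma^0_1$-complete and $\DS_\lambda^{\geq}$ is $\Pi^0_1$-complete.
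\end{itemize}
\end{theorem}

\subsection{Case where $1/\lambda$ is an integer}

Here one could store the amount that remains to be earned in the control state. With binary weights this creates exponentially many states, and~\cite{Wal01} then gives a doubly exponential algorithm. We save one exponential by rounding the summaries.

\begin{proposition}\label{prop:integer}
If $\beta$ is an integer, then $\DS_\lambda^{\geq}$ is in EXPTIME.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of integer multiples of $1/\den(t)$, and let $J=\Lambda\cap I$. In this proof, $\fl{z}$ is the largest element of $\Lambda$ that is at most $z$, and vectors are rounded coordinatewise. Rounding maps $I$ to $J$.

Let $r\in\Lambda$, and let $\pi$ be a finite run. The inequality $\DS(\pi)+\lambda^{|\pi|}z\geq r$ says that $z\geq\beta^{|\pi|}(r-\DS(\pi))$, and the right-hand side belongs to $\Lambda$. So the inequality holds for $z$ if and only if it holds for $\fl z$. Rounding the terminal values thus does not change the set of plays with payoff at least $r$. Hence, for all heads $h$ and weights $w$,
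\begin{equation}\label{eq:round}
\fl{F_h(x)}=\fl{F_h(\fl x)},\qquad \fl{w+\lambda z}=\fl{w+\lambda\fl z}.
\end{equation}

A \emph{table} is a family $Z=(Z_{p,X})$ of nondecreasing functions $J^Q\to J$, extended to words by~\eqref{eq:extend}. The formula
\[ \Psi(Z)_{p,X}(x)=\opt_{(p,X)\xrightarrow{w}(q,\alpha)}\fl{w+\lambda Z_{q,\alpha}(x)} \]
defines an order-preserving operator on tables. A table has $|Q|\cdot|\Gamma|\cdot|J|^{|Q|}$ entries, each with $|J|$ possible values. Iterating $\Psi$ from the constant table $M$ therefore gives its greatest fixed point $Z$ in exponential time.

We claim that $Z_{p,\gamma}(x)=\fl{F_{p,\gamma}(x)}$ for all $x\in J^Q$. By~\eqref{eq:round} and Lemma~\ref{lem:summary}, the table $(\fl{F_{p,X}})$ extends to $(\fl{F_{p,\gamma}})$ and is a fixed point of $\Psi$. This gives one inequality. For the other, the bounded function $(p,\gamma)\mapsto Z_{p,\gamma}(x)$ takes the terminal values $x$ and satisfies~\eqref{eq:bellman} with $\leq$. By Lemma~\ref{lem:shapley}(2), it is at most $F_{p,\gamma}(x)$, and its values lie in $\Lambda$.

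Since $t\in\Lambda$, an initial configuration $(p,\gamma)$ has value at least $t$ if and only if $Z_{p,\gamma}(0)\geq t$.
\end{proof}

\subsection{Case where $1/\lambda$ is not an integer}

Assume that $b\geq2$. A \emph{weighted automaton} is a nondeterministic finite automaton in which all states are accepting and each transition has a \emph{cost} in $\{-1,0,1\}$. The cost of a run is the undiscounted sum of its transition costs. A word is \emph{expensive} if all runs of the automaton on it have cost at least $1$. We use the following form of Krob's theorem~\cite{Kro94}, proved by reduction from the halting problem.

\begin{theorem}[\cite{ABK11}]\label{thm:krob}
It is $\Sigma^0_1$-hard to decide whether a weighted automaton has an expensive word.
\end{theorem}

We will turn costs into durations. To compare two durations, $\Pone$ commits to a very small number that separates the corresponding powers of $\lambda$. The next lemma shows that such a number can be written with finitely many digits. Let $A=\{-(a-1),\dots,a-1\}$, and for $u=u_0\cdots u_{j-1}\in A^*$ put
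\[ [u]=\sum_{i<j}u_i\,\beta^{\,j-i}. \]
The proof is a pigeonhole argument familiar from expansions in non-integer bases, see~\cite{EK98}.

\begin{lemma}\label{lem:digits}
For every $k\in\N$, there is $u\in A^*$ with $\lambda^{k+1}<[u]<\lambda^k$.
\end{lemma}

\begin{proof}
The $a^j$ words of $\{0,\dots,a-1\}^j$ have distinct values. Otherwise $a/b$ would be a root of a nonzero polynomial with coefficients in $A$, and $a$ would divide its lowest nonzero coefficient. These values lie between $0$ and $a\beta^j/(1-\lambda)$. So two of them differ by at most $a\beta^j/((1-\lambda)(a^j-1))$. This bound tends to $0$, because $\beta<a$. For large $j$, the letterwise difference of the two words is a word $u\in A^*$ with $0<[u]<\lambda^k$.

Appending the digit $0$ multiplies the value by $\beta$. We may therefore assume that $\lambda^{k+1}\leq[u]<\lambda^k$. The first inequality is strict, because the denominator of $[u]$ divides a power of $b$, whereas that of $\lambda^{k+1}$ is $a^{k+1}$.
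\end{proof}

\begin{proposition}\label{prop:reduction}
From a weighted automaton $\mathcal A$, one can construct a pushdown game structure and an initial configuration $c_0$ such that $V(c_0)>0$ if and only if $\mathcal A$ has an expensive word.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the alphabet of $\mathcal A$. The stack alphabet is the disjoint union of $\Sigma$, $A$ and $\{\bot\}$. Weights are $0$ unless stated otherwise. There is a sink state, and every head for which no rule is described has a rule to the sink.

The game starts with stack $\bot$. Player $\Pone$ pushes letters of $\Sigma$, then digits of $A$, and may pass the turn at any time. The stack is then $uv\bot$, with $u\in A^*$ and $v\in\Sigma^*$. In one move, $\Ptwo$ chooses one of two tests.
\begin{itemize}
\item \emph{Upper test.} The digits are popped, one per move, and popping $u_i$ has weight $-u_i$. Each letter of $v$ is then removed in exactly two moves. When $\bot$ is reached, a move of weight $1$ leads to the sink.
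\item \emph{Lower test.} With this choice, $\Ptwo$ also selects an initial state of $\mathcal A$. The digits are popped, one per move, and popping $u_i$ has weight $u_i$. Player $\Ptwo$ then builds a run of $\mathcal A$ while $v$ is popped. A transition of cost $c$ takes exactly $2+c$ moves: one pop, followed by $1+c$ idle moves. When the run is complete, a move of weight $-1$ leads to the sink. If no transition is available before the end of $v$, the play goes to the sink with weight $0$.
\end{itemize}

Let $j=|u|$ and $n=|v|$. We have $\sum_{i<j}u_i\lambda^i=\lambda^j[u]$. Counted from the start of the test, the discounted sum is therefore
\[
\begin{array}{ll}
\lambda^j\bigl(\lambda^{2n}-[u]\bigr)&\text{in the upper test,}\\[2pt]
\lambda^j\bigl([u]-\lambda^{2n+s}\bigr)&\text{in the lower test, for a complete run of cost $s$,}\\[2pt]
\lambda^j\,[u]&\text{in the lower test, if the run is blocked.}
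\end{array}
\]
All earlier weights are $0$, so the payoff of the play has the same sign. Pushing forever has payoff $0$. Once $u$ and $v$ are chosen, only finitely many plays remain. Hence $V(c_0)>0$ if and only if, for some $u$ and $v$, all these plays have positive payoff.

Suppose that such $u$ and $v$ exist. Every run on $v$, of cost $s$, then satisfies $\lambda^{2n+s}<[u]<\lambda^{2n}$. So $s\geq1$, and $v$ is expensive.

Conversely, let $v$ be an expensive word of length $n$. Lemma~\ref{lem:digits} gives $u$ with $\lambda^{2n+1}<[u]<\lambda^{2n}$. Since $s\geq1$ for every complete run, all three expressions above are positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Let $\beta$ be an integer. Both problems are in EXPTIME, by Proposition~\ref{prop:integer} and Remark~\ref{rem:dual}. Deciding whether $\Pone$ can force a visit to a given state of a pushdown game is EXPTIME-hard~\cite{Wal01}. Give weight $1$ to the rules that leave this state and weight $0$ to the others. A play then has positive payoff exactly when it visits the state. So $\DS_\lambda^{>}$ is EXPTIME-hard, and so is $\DS_\lambda^{\geq}$ by Remark~\ref{rem:dual}.

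If $\beta$ is not an integer, then $\DS_\lambda^{>}$ is $\Sigma^0_1$-hard by Theorem~\ref{thm:krob} and Proposition~\ref{prop:reduction}. By Remark~\ref{rem:dual}, it belongs to $\Sigma^0_1$, and $\DS_\lambda^{\geq}$ is $\Pi^0_1$-complete.
\end{proof}

\end{document}
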